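\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mle}{\widehat\theta_n}
\newcommand{\iter}[1]{\widehat\theta_n^{(#1)}}
\newcommand{\lin}{\theta_n^\ast}
\newcommand{\out}{\widetilde\theta_n}
\newcommand{\Ie}{\widetilde I_0}

\title{How Many Iterations are Necessary and Sufficient\\ for Semiparametric Estimation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient semiparametric estimates are often computed by Newton--Raphson steps that use numerical derivatives of a possibly nonsmooth profile likelihood. Suppose that the initial estimate has rate $n^{-\psi}$ and the nuisance estimate has rate $n^{-r}$, where $1/4<r\le1/2$. Cheng (2010) bounded the distance from the $k$-th iterate to the maximum likelihood estimate, with an exponent that grows by a factor of at most $3/2$ per step and stops at $r+1/4$. We determine the optimal exponent under the same assumptions. We show that (a) the same recursion attains $\min(2^k\psi,2r)$, with step sizes that involve neither $\psi$ nor $r$; (b) no algorithm that uses $k$ rounds of boundedly many profile likelihood evaluations does better in the worst case, so that exactly $k^\ast=\lfloor\log_2(1/\psi)\rfloor$ iterations are needed for efficiency, whatever the value of $r$; (c) $\lceil\log_2\log n\rceil$ iterations suffice from any consistent initial estimate, and this order cannot be reduced. We also find the exact tradeoff between the number of rounds and the number of evaluations per round, and remove the nuisance rate from the iteration count for smooth regularized criteria.
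\end{abstract}

\section{Introduction}

Consider a semiparametric model with a parameter of interest $\theta\in\Theta\subset\R^d$ and a nuisance parameter $\eta\in\mathcal H$. The maximum likelihood estimate (MLE) $\mle$ maximizes the log-profile likelihood
\[
\log pl_n(\theta)=\sup_{\eta\in\mathcal H}\log lik_n(\theta,\eta)=\log lik_n(\theta,\widehat\eta(\theta)).
\]
Each value of this function costs one nonparametric maximization, and the function need not be differentiable. It is therefore natural to start from an estimate $\iter0$ and take a few Newton--Raphson (NR) steps,
\begin{equation}\label{NR}
\iter k=\iter{k-1}+\widehat I_n\big(\iter{k-1},t_k\big)^{-1}\,\widehat\ell_n\big(\iter{k-1},s_k\big),
\end{equation}
in which derivatives are replaced by differences. With $f_n=n^{-1}\log pl_n$ and the unit vectors $v_1,\dots,v_d$, these are
\begin{align*}
[\widehat\ell_n(\theta,s)]_i&=\frac{f_n(\theta+sv_i)-f_n(\theta)}{s},\\
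[\widehat I_n(\theta,t)]_{ij}&=-\frac{f_n(\theta+tv_i+tv_j)-f_n(\theta+tv_i)-f_n(\theta+tv_j)+f_n(\theta)}{t^2}.
\end{align*}

Cheng \cite{c07,c10} asked how many steps make $\iter k$ efficient. Let $\iter0$ be $n^\psi$-consistent and let $\eta$ be estimated at the rate $n^{-r}$. For step sizes tuned to $\psi$ and $r$, Lemma~1 and Theorem~2 of \cite{c10} give $\|\iter k-\mle\|=O_P(n^{-r_k})$, where $r_0=\psi$ and
\begin{equation}\label{old}
r_k=\begin{cases}3r_{k-1}/2,& r_{k-1}<r,\\ r+r_{k-1}/2,& r\le r_{k-1}<1/2,\\ r+1/4,& r_{k-1}\ge1/2.\end{cases}
\end{equation}
Thus $r_k\le(3/2)^k\psi\wedge(r+1/4)$. For $\psi<1/2$, the resulting number of iterations diverges as $r\downarrow1/4$. It is remarked in \cite{c10} that stronger assumptions would be needed to pass $n^{-r-1/4}$. We know of no later improvement under those assumptions.

The purpose of this paper is to settle the question under the assumptions of \cite{c10}. Our findings are the following.
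\begin{itemize}
\item[(a)] With step sizes that use neither $\psi$ nor $r$, the recursion (\ref{NR}) attains the exponent $2^k\psi\wedge2r$. This is strictly larger than (\ref{old}) for every $\psi$, $r$ and $k\ge1$.
\item[(b)] Both the doubling and the limit $2r$ are optimal among all algorithms that see the data through evaluations of the profile likelihood and of $\widehat\eta(\theta)$. The number of iterations needed for efficiency is exactly $\lfloor\log_2(1/\psi)\rfloor$.
\item[(c)] The initial estimate need not have a polynomial rate. Starting from nothing, the order of the number of evaluations needed is $\log\log n$, whereas the grid searches in \cite{c10} use a power of $n$.
\end{itemize}

For smooth criteria, the gain from successive NR steps goes back to Janssen, Jure\v ckov\'a and Veraverbeke \cite{jjv85} and Robinson \cite{r88}. Step sizes for numerical derivatives of sample criteria are studied in \cite{hmn15}, and alternating maximization over $\theta$ and $\eta$ in \cite{as16}. Our upper bound uses the sandwich argument of Murphy and van der Vaart \cite{mv99,mv00} and the score expansion of Cheng and Kosorok \cite{ck08}, applied between two arbitrary points. The data-driven step size is borrowed from Steffensen's method; see \cite{or70}. Lower bounds of order $\log\log(1/\epsilon)$ for smooth convex optimization are due to Nemirovski and Yudin \cite[Section 8.1.1]{ny83}; see also \cite{ass19}. Hiding an optimum behind nested perturbations is a standard device there (for a recent use, see \cite{d26}), and rounds have been traded against queries in other problems, e.g., \cite{bl21,l26}. The additional difficulty here is that the hard function must be the profile likelihood of an i.i.d.\ model which does not depend on $n$ and satisfies all the regularity conditions.

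Section~\ref{prelim} fixes the assumptions. Section~\ref{main} contains the upper and lower bounds, followed by examples. Section~\ref{reg} treats regularized criteria, and Section~\ref{init} treats grid search and the initial estimate. The proofs are in the Appendix.

\section{Preliminary}\label{prelim}

The observations $X_1,\dots,X_n$ are i.i.d.\ with law $P=P_{\theta_0,\eta_0}$, and $\theta_0$ is an interior point of the compact set $\Theta$. We write $\Pn$ for the empirical measure, $\Gn=\sqrt n(\Pn-P)$, $\widetilde\ell_0$ for the efficient score and $\Ie$ for its covariance matrix. Maximizers are understood to be chosen measurably.

Fix $1/4<r\le1/2$. We call a model \emph{$r$-regular} if it satisfies the hypotheses of Theorem~2 of \cite{c10}. That is, $\mle$ is consistent, $\Ie$ is nonsingular, there is a least favorable submodel satisfying Conditions M1--M4 of Appendix~\ref{cond}, and
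\begin{equation}\label{rate}
\|\widehat\eta(\theta_n)-\eta_0\|=O_P(\|\theta_n-\theta_0\|\vee n^{-r})
\end{equation}
for every random sequence $\theta_n\overset P\to\theta_0$, in some norm on $\mathcal H$. Put
\[
\lin=\theta_0+\Ie^{-1}\Pn\widetilde\ell_0,\qquad
R_n(\theta)=f_n(\theta)+\tfrac12(\theta-\lin)'\Ie(\theta-\lin).
\]
In an $r$-regular model, Theorem~2 of \cite{ck08} states that
\begin{equation}\label{mleexp}
\|\mle-\lin\|=O_P(n^{-2r}).
\end{equation}
We call an estimate \emph{efficient} if it differs from $\mle$, or equivalently from $\lin$, by $o_P(n^{-1/2})$.

The accuracy of the initial estimate is described by a deterministic sequence $\delta_n$:
\begin{equation}\label{start}
\|\iter0-\theta_0\|=O_P(\delta_n),\qquad n^{-1/2}\le\delta_n\le1.
\end{equation}
Every consistent estimate satisfies (\ref{start}) for some $\delta_n\to0$. The points at which one step of (\ref{NR}) evaluates $f_n$ form its \emph{stencil}. There are at most $p_d=1+2d+d(d+1)/2$ of them. If a step is undefined or leaves $\Theta$, the previous iterate is kept.

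\section{Semiparametric Maximum Likelihood Estimation}\label{main}

We first bound the error of (\ref{NR}), then show that no other algorithm does better, and finally return to the examples of \cite{c10}.

\subsection{A Sufficient Number of Iterations}

The analysis in \cite{c10} bounds the remainder $R_n$ at each point of the stencil separately. The resulting error is divided by the step size, which therefore cannot be small. The following lemma bounds the increments of $R_n$ instead.

\begin{lemma}\label{inc}
Suppose that the model is $r$-regular. Let $\rho_n\to0$, and let $\mathcal A_n$ be a countable family of random points. There are random variables $\Lambda_n\ge1$, with $\Lambda_n=O_P(1)$, such that with probability tending to one
\begin{equation}\label{lip}
|R_n(b)-R_n(a)|\le\Lambda_n\|b-a\|\big(\|a-\lin\|^2+\|b-\lin\|^2+n^{-2r}\big)
\end{equation}
for all $a,b\in\mathcal A_n$ within distance $\rho_n$ of $\theta_0$.
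\end{lemma}

The factor $\|b-a\|$ allows a very small step in $\widehat\ell_n$. We take $s_k=1/n$ and choose $t_k$ by either of the rules
\begin{align}
&\tau_k\le t_k\le2\tau_k,\quad\text{where }\tau_k=\big\|\widehat\ell_n\big(\iter{k-1},1/n\big)\big\|\vee n^{-1/2};\label{ruleA}\\
&t_k=\delta_n^{2^{k-1}}\vee n^{-1/2}.\label{ruleB}
\end{align}
Neither rule involves $r$, and the first does not involve $\delta_n$.

\begin{theorem}\label{upper}
Suppose that the model is $r$-regular and that (\ref{start}) holds with $\delta_n\to0$. Under either rule, for every fixed $k$,
\begin{equation}\label{fixedk}
\|\iter k-\mle\|=O_P\big(\delta_n^{2^k}\vee n^{-2r}\big).
\end{equation}
Under rule (\ref{ruleA}), there are moreover $C_n=O_P(1)$ such that, with probability tending to one,
\begin{equation}\label{allk}
\|\iter k-\mle\|\le(C_n\delta_n)^{2^k}+C_nn^{-2r}\qquad\text{for all }k\ge0.
\end{equation}
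\end{theorem}

For $\delta_n=n^{-\psi}$, the exponent in (\ref{fixedk}) is $2^k\psi\wedge2r$. For an initial estimate that is only consistent, (\ref{allk}) shows that $k=\lceil\log_2\log n\rceil$ steps reach $O_P(n^{-2r})$. Indeed, $C_n\delta_n\le e^{-1}$ with probability tending to one, and then the first term is at most $1/n$.

\begin{remark}
The step $1/n$ calls for very accurate values of $\log pl_n$. One may instead use the central difference $\{f_n(\theta+sv_i)-f_n(\theta-sv_i)\}/(2s)$ with $s=n^{-1/2}$. It is exact for quadratics and $s^2\le n^{-2r}$, so Lemma~\ref{step} and Theorem~\ref{upper} hold with the same proofs. All the increments used then have length at least $n^{-1/2}$. Numerical errors in $\log pl_n$ that are uniformly $O(n^{1/2-2r})$ are therefore absorbed by $\Lambda_n$ in (\ref{lip}).
\end{remark}

\subsection{A Necessary Number of Iterations}

An \emph{evaluation} at $\theta\in\Theta$ returns the exact values of $\log pl_n(\theta)$ and $\widehat\eta(\theta)$. A \emph{procedure with budgets} $N_1,\dots,N_k\ge1$ receives $\iter0$ and works in $k$ rounds. In round $j$ it chooses at most $N_j$ points, using the earlier replies, and evaluates them. At the end it reports an estimate $\out$. Its rules are arbitrary measurable functions and may be randomized. The procedure, including $k$ and the budgets, may depend on $n$, $r$, $\delta_n$, $\Theta$ and $\mathcal H$. Like (\ref{NR}), it has no other access to the data or to the form of the likelihood.

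The recursion (\ref{NR}) with rule (\ref{ruleB}), or with the step sizes of \cite{c10}, is such a procedure with $N_j=p_d$. Rule (\ref{ruleA}) can be run with $N_j=O(\log n)$, by taking $t_k$ to be a power of two and evaluating all candidate stencils at once. Define
\begin{equation}\label{Delta}
\Delta_0=\delta_n,\qquad \Delta_j=\big(\Delta_{j-1}N_j^{-1/d}\big)^2 .
\end{equation}

\begin{theorem}\label{lower}
Let $d\ge1$, $1/4<r\le1/2$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] There is $c=c(d,\epsilon)>0$ with the following property. For every sequence $n^{-1/2}\le\delta_n\le1$ and every procedure, there are an $r$-regular model and an initial estimate satisfying (\ref{start}) such that
\[
\limsup_{n\to\infty}P\big(\|\out-\mle\|>c^{2^k}\Delta_k\big)\ge1-\epsilon .
\]
\item[(ii)] There are an $r$-regular model, a $\sqrt n$-consistent initial estimate and $c>0$ such that every procedure whose total number of evaluations is bounded by a polynomial in $n$ satisfies
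\[
\liminf_{n\to\infty}P\big(\|\out-\mle\|>c\,n^{-2r}\big)\ge1-\epsilon .
\]
\end{itemize}
These models are identifiable and do not depend on $n$. In each of them the MLE is unique with probability tending to one, and $r$ is the largest exponent for which (\ref{rate}) holds.
\end{theorem}

For fixed $k$ and bounded budgets, $\Delta_k$ has the order $\delta_n^{2^k}$, so (\ref{fixedk}) is optimal. Budgets of size $n^{o(1)}$ do not improve its exponent. The least $k$ with $2^k\psi>1/2$ is $\lfloor\log_2(1/\psi)\rfloor$. Theorem~\ref{upper} and Theorem~\ref{lower}(i) thus give the following answer to the question in the title.

\begin{corollary}\label{kstar}
Let $\delta_n=n^{-\psi}$ with $0<\psi\le1/2$, and put $k^\ast=\lfloor\log_2(1/\psi)\rfloor$. Then $\iter{k^\ast}$ is efficient in every $r$-regular model. Every procedure with fewer than $k^\ast$ rounds and bounded budgets fails to be efficient for some $r$-regular model and some $n^\psi$-consistent initial estimate.
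\end{corollary}

The nuisance rate thus limits the final accuracy, but it has no effect on $k^\ast$. For instance, when $\psi=1/3$ and $r=0.26$, one iteration suffices, while (\ref{old}) asks for four. Theorem~\ref{lower} concerns the worst case over $r$-regular models, and its models are built for that purpose. It does not exclude faster convergence in a particular model with more structure.

\medskip
{\it Examples: Current Status Data and Case-Control Studies.}
Examples 1 and 2 of \cite{c10} are the Cox model under current status data, with $r=1/3$, and a mixture model for case-control studies, with $r=1/2$. We refer to that paper and its references for the model assumptions and the verification of the conditions. Table~1 lists the exponents $r_1,r_2,\dots$ until they stop increasing.

\begin{center}
Table 1. {\it Exponents in $\|\iter k-\mle\|=O_P(n^{-r_k})$}\par\medskip
\begin{tabular}{lc|lc|lc}
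\hline\hline
Model&$\psi$&$r_k$ in \cite{c10}&$k^\ast$&$r_k$ in Theorem~\ref{upper}&$k^\ast$\\
\hline
Cox&$1/2$&$7/12$&1&$2/3$&1\\
&$1/3$&$1/2,\ 7/12$&2&$2/3$&1\\
&$1/4$&$3/8,\ 25/48,\ 7/12$&2&$1/2,\ 2/3$&2\\
\hline
Mixture&$1/2$&$3/4$&1&$1$&1\\
&$1/3$&$1/2,\ 3/4$&2&$2/3,\ 1$&1\\
&$1/4$&$3/8,\ 9/16,\ 3/4$&2&$1/2,\ 1$&2\\
\hline
\end{tabular}
\end{center}

\section{Semiparametric Estimation under Regularization}\label{reg}

When $\eta$ is estimated by kernel smoothing or penalization, $\log pl_n$ is replaced by a smooth criterion $\widehat S_n$, with derivatives $\widehat S_n^{(j)}$. Theorem~3 of \cite{c10} considers NR steps with the exact gradient $\widehat S_n^{(1)}/n$ and the matrix whose $j$-th column is
\begin{equation}\label{semi}
\widehat I_n(\theta)v_j=-\frac{\widehat S_n^{(1)}(\theta+n^{-1/2}a_2v_j)-\widehat S_n^{(1)}(\theta+n^{-1/2}a_1v_j)}{n^{1/2}(a_2-a_1)},
\end{equation}
for fixed $a_1<a_2$. That theorem requires $\psi>1/2-g$, where $n^{-g}$ is the nuisance rate, and its iteration count depends on $g$. The classical argument for finite difference Newton methods \cite{or70} shows that neither feature is needed.

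\begin{theorem}\label{smooth}
Suppose that $\widehat S_n^{(3)}/n=O_P(1)$ uniformly near $\theta_0$, that $\widehat S_n^{(2)}(\theta_0)/n$ converges in probability to a nonsingular matrix, and that the maximizer $\mle$ of $\widehat S_n$ is consistent. Let $\|\iter0-\mle\|=O_P(n^{-\psi})$ for some $\psi>0$. Then the iterates based on (\ref{semi}) satisfy $\|\iter k-\mle\|=O_P(n^{-r_k})$, where
\[
r_0=\psi,\qquad r_k=2r_{k-1}\wedge(r_{k-1}+1/2).
\]
For this recursion the exponents cannot be increased in general.
\end{theorem}

These assumptions are implied by those of Theorem~3 of \cite{c10}. Once more, $\lfloor\log_2(1/\psi)\rfloor$ iterations suffice for $0<\psi\le1/2$. In the conditionally exponential models of \cite[Table 3]{c10}, the count drops from eight to two for $\psi=1/4$, and from two to one for $\psi=1/3$.

\section{Initial Estimate}\label{init}

We return to the profile likelihood. A grid search spends many evaluations in one round in order to save later rounds. The next theorem shows that (\ref{Delta}) describes this tradeoff exactly.

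\begin{theorem}\label{batch}
Fix $k$, and let $N_1,\dots,N_k\ge p_d$ and $\delta_n\to0$. There is a procedure with these budgets, not depending on $r$, such that
\[
\|\out-\mle\|=O_P(\Delta_k\vee n^{-2r})
\]
in every $r$-regular model and for every initial estimate satisfying (\ref{start}).
\end{theorem}

By Theorems~\ref{lower} and~\ref{batch}, the optimal exponent for $\delta_n=n^{-\psi}$ and $N_j\asymp n^{\nu_j}$ is
\[
\Big(2^k\psi+\frac1d\sum_{j=1}^k2^{k-j+1}\nu_j\Big)\wedge2r .
\]
If only the total number of evaluations matters, a fine grid is wasteful. To start without an initial estimate we use the uniqueness condition under which the grid searches of \cite{c10} are analyzed.
\begin{itemize}
\item[I1.] Every random sequence $\theta_n\in\Theta$ with $f_n(\theta_n)-f_n(\mle)=o_P(1)$ is consistent.
\end{itemize}

\begin{corollary}\label{loglog}
There is a procedure that uses no initial estimate, makes $O(\log\log n)$ evaluations in total, and satisfies $\|\out-\mle\|=O_P(n^{-2r})$ in every $r$-regular model in which I1 holds. Conversely, for some $C=C(d)$, no procedure that uses no initial estimate and at most $\log_2\log n-C$ evaluations is efficient in all these models.
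\end{corollary}

\bigskip
\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsection{Conditions M1--M4 on the Least Favorable Submodel}\label{cond}

We use the framework of \cite[Section 2]{ck08} and \cite[Appendix A.1]{c10}. On a neighborhood $\mathcal V$ of $(\theta_0,\theta_0,\eta_0)$ there is a map $\eta_\ast(t;\theta,\eta)\in\mathcal H$ with $\eta_\ast(\theta;\theta,\eta)=\eta$. Put $\ell(t,\theta,\eta)=\log lik(t,\eta_\ast(t;\theta,\eta))$. Its derivatives in $t$ are $\dot\ell$, $\ddot\ell$ and $\ell^{(3)}$, and $\ell_{t,\theta}=\partial\dot\ell/\partial\theta$. The submodel is least favorable and obeys the usual information identities, so that at $(\theta_0,\theta_0,\eta_0)$
\begin{equation}\label{ident}
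\dot\ell=\widetilde\ell_0,\qquad P\ddot\ell=-\Ie,\qquad P\ell_{t,\theta}=0;
\end{equation}
see \cite[Section 2.3]{ck08}. The conditions are as follows.
\begin{itemize}
\item[M1.] The derivatives of $\ell$ in $(t,\theta)$ of order at most three have $P$-integrable envelopes on $\mathcal V$. The maps $\eta\mapsto\ddot\ell(\theta_0,\theta_0,\eta)$ and $\eta\mapsto\ell_{t,\theta}(\theta_0,\theta_0,\eta)$ have bounded Fr\'echet derivatives near $\eta_0$. (We use only the consequence that their expectations differ from those at $\eta_0$ by $O(\|\eta-\eta_0\|)$.)
\item[M2.] $P\dot\ell(\theta_0,\theta_0,\eta)=O(\|\eta-\eta_0\|^2)$.
\item[M3.] $\Gn\{\dot\ell(\theta_0,\theta_0,\widehat\eta(\theta_n))-\widetilde\ell_0\}=O_P(n^{1/2-2r}\vee n^{1/2-r}\|\theta_n-\theta_0\|)$ whenever $\theta_n\overset P\to\theta_0$.
\item[M4.] Indexed by $\mathcal V$, the classes $\{\ddot\ell\}$ and $\{\ell_{t,\theta}\}$ are $P$-Donsker, and $\{\ell^{(3)}\}$ is $P$-Glivenko--Cantelli.
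\end{itemize}

\subsection{Useful Lemmas}

Lemma~\ref{step} is used for the upper bounds, and Lemmas~\ref{level} and~\ref{nest} for the lower bounds. Let $\lambda$ be the smallest eigenvalue of $\Ie$. The letter $C$ denotes constants that depend only on $d$ and $\Ie$ and may change from line to line.

\begin{lemma}\label{step}
Let $\theta^+$ be the result of one step of (\ref{NR}) from $\theta$, with step sizes $s=1/n$ and $t>0$, and put $e=\|\theta-\lin\|$. If (\ref{lip}) holds at the points used in the respective differences, then
\begin{align}
\|\widehat\ell_n(\theta,1/n)+\Ie(\theta-\lin)\|&\le C\Lambda_n(e^2+n^{-2r}),\label{grad}\\
\|\widehat I_n(\theta,t)-\Ie\|&\le C\Lambda_n(e^2+t^2+n^{-2r})/t.\label{hess}
\end{align}
If, in addition, the right side of (\ref{hess}) is at most $\lambda/2$, then
\begin{equation}\label{one}
\|\theta^+-\lin\|\le C\Lambda_n(1+e/t)(e^2+t^2+n^{-2r}).
\end{equation}
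\end{lemma}

\begin{proof}
The $i$-th coordinate of the vector in (\ref{grad}) equals
\[
-\tfrac s2[\Ie]_{ii}+\{R_n(\theta+sv_i)-R_n(\theta)\}/s .
\]
Since $s^2\le s\le n^{-2r}$, (\ref{lip}) gives (\ref{grad}). Second differences are exact for a quadratic. Hence each entry of $t^2(\widehat I_n-\Ie)$ is a difference of two increments of $R_n$ of length $t$, between points within $e+2t$ of $\lin$. This gives (\ref{hess}). Under the last assumption $\|\widehat I_n^{-1}\|\le2/\lambda$, and (\ref{one}) follows from
\[
\theta^+-\lin=\widehat I_n^{-1}\big\{(\widehat I_n-\Ie)(\theta-\lin)+\widehat\ell_n+\Ie(\theta-\lin)\big\}.\qedhere
\]
\end{proof}

The next lemma provides a nuisance parameter whose MLE has exactly the rate $n^{-r}$. Put
\[
\alpha=1/r-2\in[0,2),\qquad\beta=1-\alpha/2\in(0,1],\qquad m_j=\lceil2^{\alpha j}\rceil\quad(j\ge1).
\]
In the Hilbert sum $\bigoplus_j\R^{m_j}$, let $\mathcal S_j$ be the sphere of radius $2^{-j}$ in the $j$-th summand, and let $\mathcal S=\{0\}\cup\bigcup_j\mathcal S_j$. Let $U=(U_j)_{j\ge1}$ have independent normal coordinates with unit variance and mean $u\in\mathcal S$. Relative to $u=0$, the average log-likelihood of $n$ copies is $u'\bar U-\|u\|^2/2$. Its maximum over $\mathcal S_j$ is
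\[
A_j=2^{-j}\|\bar U_j\|-4^{-j}/2 .
\]
Write $\kappa_j=2^{-j}n^r$.

\begin{lemma}\label{level}
Let the true value be $u=0$. For every $\epsilon>0$ there is $L$ such that, for all large $n$, the following holds with probability at least $1-\epsilon$. Every sequence $(B_j)$ with $|B_j-A_j|\le4^{-j}/4$ for all $j$ attains a positive maximum, and attains it only at indices with $1/L\le\kappa_j\le L$.
\end{lemma}

\begin{proof}
Let $T_j=\sqrt n\,2^{-\alpha j/2}\|\bar U_j\|$, so that $ET_j\le\sqrt2$. Since $r\beta=2r-1/2$,
\[
T_j\kappa_j^\beta-\tfrac34\kappa_j^2\le n^{2r}B_j\le T_j\kappa_j^\beta-\tfrac14\kappa_j^2 .
\]
The $\kappa_j$ form a geometric sequence, so $\sum_jT_j(\kappa_j^{\beta/2}\wedge\kappa_j^{-1/2})$ has a mean that is bounded in $n$. It is therefore at most a constant $\Gamma$ with probability at least $1-\epsilon/2$. In that case
\begin{equation}\label{tails}
n^{2r}B_j\le\Gamma\kappa_j^{\beta/2}\ \text{ if }\kappa_j\le1,\qquad
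n^{2r}B_j\le\Gamma\kappa_j^{3/2}-\kappa_j^2/4\ \text{ if }\kappa_j\ge1 .
\end{equation}
Next, $T_j^2$ is at least a $\chi^2_{m_j}/m_j$ variable, and the family $m/\chi^2_m$, $m\ge1$, is tight. So there is $a\in(0,1)$ with $P(T_j\ge a)\ge1-\epsilon/2$ for all $j$ and $n$. For large $n$ choose $j$ with $a/2<\kappa_j\le a$. If $T_j\ge a$, then $n^{2r}B_j\ge\kappa_j^2/4\ge a^2/16$. By (\ref{tails}), all indices with $\kappa_j\notin[1/L,L]$ have $n^{2r}B_j\le a^2/32$ when $L$ is large. Only finitely many indices remain.
\end{proof}

We now construct a function with a peak at $\zeta\in\R^d$, whose values at distance $\rho$ from $\zeta$ reveal $\zeta$ only to a precision of order $\rho^2$. For $0<\gamma<1/4$ and $j\ge0$, obtain $c_j$ from $\zeta$ by rounding each coordinate down to a multiple of $\gamma4^{-j}/\sqrt d$. Then $\|c_j-\zeta\|\le\gamma4^{-j}$, and $c_j$ determines $c_0,\dots,c_{j-1}$. Fix a smooth $\chi:\R^d\to[0,1]$ that equals one for $\|x\|\le1$ and zero for $\|x\|\ge2$. Put $\chi_j(\theta)=\chi(2^j(\theta-c_j))$, $\varphi(x)=-\|x\|^2/2+\|x\|^3$, and
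\begin{align*}
\Phi(\theta)&=\varphi(\theta-c_0)+\sum_{j\ge0}\chi_j(\theta)\{\varphi(\theta-c_{j+1})-\varphi(\theta-c_j)\},\\
F(x)&=\Phi(\zeta+x)+\|x\|^2/2,\\
K(x)&=x'\nabla F(x)-F(x)-\|\nabla F(x)\|^2/2 .
\end{align*}

\begin{lemma}\label{nest}
There is $\gamma=\gamma(d)$ such that the following hold for every $\zeta$.
\begin{itemize}
\item[(a)] If $J\ge0$ and $\|\theta-\zeta\|\ge3\cdot2^{-J}$, then $\Phi(\theta)$ depends on $\zeta$ only through $c_J$.
\item[(b)] On the unit ball $F$ is twice continuously differentiable and strictly convex, with $|F(x)|\le2\|x\|^3$ and $\|\nabla F(x)\|\le4\|x\|^2$.
\item[(c)] $\|x\|^3/2\le K(x)\le3\|x\|^3$ for $\|x\|\le1/16$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=\|\theta-\zeta\|$. Near $\theta$ we have $\chi_j=0$ if $2^j\rho\ge3$, and $\chi_j=1$ if $2^j\rho\le1/2$. The first fact proves (a). By the second, the series telescopes at $\zeta$, and $\Phi(\zeta)=0$.

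For $0<\rho\le1$ choose $m\ge0$ with $1/2<2^m\rho\le1$. Put $g_j=\varphi(\cdot-c_j)-\varphi(\cdot-\zeta)$. Near $\theta$,
\[
G:=\Phi-\varphi(\cdot-\zeta)=g_m+\sum_{j=m}^{m+2}\chi_j\,(g_{j+1}-g_j).
\]
For $j\ge m$ we have $\|c_j-\zeta\|\le4\gamma\rho^2\le\rho$. On the ball of radius $2$, $\|\nabla\varphi(x)\|\le7\|x\|$, and $\nabla^2\varphi$ is bounded and Lipschitz. Hence, for $i=0,1,2$ and the indices $j$ in the display,
\[
\|\nabla^ig_j(\theta)\|\le C\gamma\rho^{3-i},\qquad\|\nabla^i\chi_j(\theta)\|\le C\rho^{-i},
\]
where $C$ depends only on $d$. By the product rule we can fix $\gamma$ so small that $\|\nabla^iG(\theta)\|\le\rho^{3-i}/2$ for $i=0,1,2$.

Now $F(x)=\|x\|^3+G(\zeta+x)$. These bounds show that $F$ is $C^2$ also at $0$, and they give the inequalities in (b). The Hessian of $\|x\|^3$ is at least $3\|x\|$ times the identity. Thus $\nabla^2F(x)$ is positive definite for $x\ne0$, and $F$ is strictly convex. Finally, $x'\nabla F(x)-F(x)$ lies between $\|x\|^3$ and $3\|x\|^3$, and $\|\nabla F(x)\|^2/2\le8\|x\|^4$. This proves (c).
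\end{proof}

\subsection{Proof of Lemma~\ref{inc}}

First let $a,b$ be two random sequences that tend to $\theta_0$ in probability. Put $D=\|a-\theta_0\|+\|b-\theta_0\|+n^{-r}$ and $\widehat\eta=\widehat\eta(a)$. By (\ref{rate}), $\|\widehat\eta-\eta_0\|=O_P(D)$, so all arguments of $\ell$ below lie in $\mathcal V$ with probability tending to one. The definition of the profile likelihood gives $f_n(a)=\Pn\ell(a,a,\widehat\eta)$ and $f_n(b)\ge\Pn\ell(b,a,\widehat\eta)$. Therefore
\begin{equation}\label{sand}
f_n(b)-f_n(a)\ge(b-a)'\int_0^1\Pn\dot\ell\big(a+w(b-a),a,\widehat\eta\big)\,dw .
\end{equation}
By Taylor's formula and the envelopes in M1, uniformly for $t$ between $a$ and $b$,
\begin{align*}
\Pn\dot\ell(t,a,\widehat\eta)={}&\Pn\dot\ell(\theta_0,\theta_0,\widehat\eta)+\Pn\ddot\ell(\theta_0,\theta_0,\widehat\eta)(t-\theta_0)\\
&+\Pn\ell_{t,\theta}(\theta_0,\theta_0,\widehat\eta)(a-\theta_0)+O_P(D^2).
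\end{align*}
The first term is $\Pn\widetilde\ell_0+O_P(D^2)$ by M2 and M3. By M4, M1 and (\ref{ident}), the two matrices are $-\Ie+O_P(D)$ and $O_P(D)$. Thus $\Pn\dot\ell(t,a,\widehat\eta)=-\Ie(t-\lin)+O_P(D^2)$ uniformly in $t$. Inserting this in (\ref{sand}) gives
\[
R_n(b)-R_n(a)\ge-\|b-a\|\,D^2\,O_P(1).
\]
Exchanging $a$ and $b$ gives the matching upper bound. Since $\|\lin-\theta_0\|=O_P(n^{-r})$, we obtain (\ref{lip}) for this pair.

Now enumerate the pairs from $\mathcal A_n$, replacing a pair by $(\theta_0,\theta_0)$ whenever one of its points is farther than $\rho_n$ from $\theta_0$. For each pair consider the ratio of the left side of (\ref{lip}) to the factor that multiplies $\Lambda_n$, with $0/0=0$. Let $\Lambda_n'$ be the supremum of these ratios. The first pair whose ratio is at least $(\Lambda_n'\wedge n)/2$ is a measurable pair of consistent sequences, so its ratio is $O_P(1)$. Hence $\Lambda_n'=O_P(1)$, and we take $\Lambda_n=1\vee(\Lambda_n'\wedge n)$. \qed

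\subsection{Proof of Theorem~\ref{upper}}

Apply Lemma~\ref{inc} with $\rho_n=\delta_n^{1/2}$ to the union of the stencils of all steps. Put $e_k=\|\iter k-\lin\|$, so that $e_0=O_P(\delta_n)$. By (\ref{mleexp}) it suffices to bound $e_k$.

Consider rule (\ref{ruleB}). If $e_{k-1}=O_P(\delta_n^{2^{k-1}}\vee n^{-2r})$, then $e_{k-1}=O_P(t_k)$, and the stencil lies within $O_P(\delta_n)$ of $\theta_0$. The right side of (\ref{hess}) is $O_P(t_k+n^{1/2-2r})=o_P(1)$. So (\ref{one}) gives $e_k=O_P(t_k^2+n^{-2r})$. As $1/n\le n^{-2r}$, (\ref{fixedk}) follows by induction.

Consider rule (\ref{ruleA}), and let $\bar e=\delta_n^{3/4}\ge n^{-1/2}$. We work on the event that $e_0\le\bar e$, that $\|\lin-\theta_0\|\le\bar e$, and that $\Lambda_n(\bar e+n^{1/2-2r}+n^{-r})$ is below a sufficiently small constant. Its probability tends to one. Suppose that $e_{k-1}\le\bar e$. Then (\ref{grad}) applies, and its right side is at most $\lambda e_{k-1}/2+n^{-1/2}$. It follows that
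\[
e_{k-1}\le4\tau_k/\lambda,\qquad\tau_k\le C(e_{k-1}+n^{-1/2}).
\]
For large $n$ the whole stencil therefore lies within $C\bar e\le\rho_n$ of $\theta_0$. The right side of (\ref{hess}) is at most $C\Lambda_n(\bar e+n^{1/2-2r})\le\lambda/2$. Thus (\ref{one}) gives
\begin{equation}\label{rec}
e_k\le B(e_{k-1}^2+n^{-2r}),
\end{equation}
where $B=C\Lambda_n\ge1$ does not depend on $k$. On our event the right side of (\ref{rec}) is again at most $\bar e$. So (\ref{rec}) holds for all $k\ge1$.

Put $y_k=2Be_k$ and $\xi=(2Bn^{-r})^2\le1$. Then $y_k\le(y_{k-1}^2+\xi)/2\le y_{k-1}^2\vee\xi$, and hence $y_k\le y_0^{2^k}\vee\xi$. Consequently $e_k\le(2Be_0)^{2^k}+2Bn^{-2r}$ for all $k$. This proves (\ref{allk}), which implies (\ref{fixedk}). \qed

\subsection{Proof of Theorem~\ref{lower}}

In both parts $\Theta$ is the closed ball of radius $1/40$ about the origin, and $\mathcal H$ is a bounded subset of a Hilbert space. An observation is $X=(Y,U,V)$, with independent components. The law of $(U,V)$ depends only on $\eta$ and identifies it, and
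\begin{equation}\label{form}
Y\sim N(\theta-b(\eta),I_d),\qquad\|b(\eta)\|\le4\|\eta-\eta_0\|^2 .
\end{equation}
Such a model is identifiable. Since $b$ vanishes to second order at $\eta_0$, nuisance scores are functions of $(U,V)$. Hence $\widetilde\ell_0=Y-\theta_0$ and $\Ie=I_d$. The submodel $\eta_\ast(t;\theta,\eta)=\eta$ has
\[
\dot\ell=Y-t+b(\eta),\qquad\ddot\ell=-I_d,\qquad\ell_{t,\theta}=0,\qquad\ell^{(3)}=0 .
\]
Thus (\ref{ident}), M2 and M4 hold, and the left side of M3 is zero. Condition M1 holds once the log-likelihood of $(U,V)$ has an integrable envelope. The component $U$ is the one in Lemma~\ref{level}, with true mean zero. Its log-likelihood is bounded by $1+\sum_j2^{-j}\|U_j\|$, whose mean is at most $1+\sqrt2\sum_j2^{-\beta j}<\infty$. In each part it remains to check the envelope for $V$, the rate (\ref{rate}) and the consistency of $\mle$.

\medskip
{\it Part (i): the models.}
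Let $\mathcal C=[0,q)^d$ with $q=1/(80\sqrt d)$. For each $\zeta\in\mathcal C$ we define a model from the functions $F$ and $K$ of Lemma~\ref{nest}. The nuisance parameter is $\eta=(z,u)$, where $z\in\R^d$, $\|z\|\le1/20$ and $u\in\mathcal S$. Note that $\|z-\zeta\|\le1/16$. Let $b(\eta)=\nabla F(z-\zeta)$, and let $U$ have mean $u$. Let $V=0$ with probability $\exp\{-K(z-\zeta)\}$, and otherwise let $V$ be drawn from $N(z,I_d)$. By Lemma~\ref{nest}(c), the law of $V$ identifies $z$. The true values are $\theta_0=\zeta$ and $\eta_0=(\zeta,0)$, so (\ref{form}) holds. Under them $V=0$ almost surely, and the log-likelihood of $V$ is $-K(z-\zeta)$, which is bounded.

Let $\omega$ consist of the errors $Y_i-\zeta$, the $n$ copies of $U$, and the randomization of the procedure. Its law does not depend on $\zeta$. Put $Z=\bar Y-\zeta$ and assume $\|Z\|\le1/80$. This is a condition on $\omega$ whose probability tends to one. With $x=\theta-\bar Y$ and $y=z-\zeta$, the average log-likelihood of $(Y,V)$ equals, up to a function of $\omega$,
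\begin{equation}\label{dual}
-\tfrac12\|x-\nabla F(y)\|^2-K(y)=-\tfrac12\|x\|^2+F(y)+(x-y)'\nabla F(y).
\end{equation}
The left side is nonpositive and vanishes only at $x=y=0$. So the MLE is unique and consistent:
\[
\mle=\bar Y=\zeta+Z .
\]
By strict convexity, the right side of (\ref{dual}) is maximized over $y$ exactly at $y=x$. This corresponds to the admissible value $z=\theta-Z$. Hence
\begin{equation}\label{reply}
f_n(\theta)=\Phi(\theta-Z)+f_n^0(\omega),\qquad\widehat\eta(\theta)=(\theta-Z,\widehat u(\omega)),
\end{equation}
where $f_n^0$ and $\widehat u$ depend on $\omega$ alone. By Lemma~\ref{level}, both $n^r\|\widehat u\|$ and its reciprocal are $O_P(1)$. So (\ref{rate}) holds with the exponent $r$ and with no larger one, and the model is $r$-regular. Condition I1 holds too, because $f_n(\theta)-f_n(\mle)=-\|x\|^2/2+F(x)\le-\|x\|^2/4$.

For $\iter0$, round each coordinate of $\bar Y$ down to a multiple of $\delta_n$, and project the result on $\Theta$. This estimate satisfies (\ref{start}).

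\medskip
{\it Part (i): the bound.}
Fix $\omega$ as above, and let $\mu$ be the uniform distribution on $\mathcal C$. For $0<a<1$ define
\[
D_0=\delta_n,\qquad h_j=a2^{-j}D_{j-1}N_j^{-1/d},\qquad D_j=h_j^2 .
\]
Both sequences decrease and are at most one. Let $\mathcal C_j$ be the set of $\zeta\in\mathcal C$ for which every point $\theta$ evaluated in a round $i\le j$ satisfies $\|\theta-Z-\zeta\|>h_i$. In particular $\mathcal C_0=\mathcal C$. The \emph{record} after round $j$ consists of $\iter0$ and of all points and replies up to that round.

We claim that at most $(C/D_j)^d$ records after round $j$ occur as $\zeta$ ranges over $\mathcal C_j$. For $j=0$ this counts the values of $\iter0$. For $j\ge1$, let $J$ be the least integer with $2^Jh_j\ge3$, so that $4^J\le36/D_j$. By (\ref{reply}), Lemma~\ref{nest}(a) and induction over the rounds, two points of $\mathcal C_j$ with the same pair $(\iter0,c_J)$ produce the same record. The two roundings together cut each edge of $\mathcal C$ into at most $q/\delta_n+q\sqrt d\,4^J/\gamma+3\le C/D_j$ intervals, and the pair is constant on the resulting boxes. The claim follows.

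Each record determines the at most $N_{j+1}$ points of the next round. Covering $\mathcal C_j\setminus\mathcal C_{j+1}$ by the corresponding balls of radius $h_{j+1}$, we get
\[
\mu(\mathcal C_j\setminus\mathcal C_{j+1})\le q^{-d}(C/D_j)^dN_{j+1}(2h_{j+1})^d\le C'a2^{-j-1},
\]
where $C'=(2C/q)^d$. The last record determines $\out$. In the same way, the set of $\zeta\in\mathcal C_k$ with $\|\out-Z-\zeta\|\le aD_k$ has measure at most $C'a$. Choose $a$ with $2C'a\le\epsilon/2$. Then
\[
\mu\{\zeta:\|\out-\mle\|\le aD_k\}\le\epsilon/2 .
\]
Moreover, $\sum_{j=1}^k2^{k-j+1}=2^{k+1}-2$ and $\sum_{j=1}^kj2^{k-j+1}\le2^{k+2}$. Therefore
\[
aD_k=a\,\Delta_k\prod_{j=1}^k(a2^{-j})^{2^{k-j+1}}\ge c^{2^k}\Delta_k,\qquad c=a^2/16 .
\]
Let $\pi_n(\zeta)$ be the probability that $\|\out-\mle\|\le c^{2^k}\Delta_k$ in the model indexed by $\zeta$. Integration over $\omega$ gives $\int\pi_n\,d\mu\le\epsilon/2+o(1)$. By Fatou's lemma there is a single $\zeta$ with $\liminf_n\pi_n(\zeta)\le\epsilon$. This proves (i).

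\medskip
{\it Part (ii): the model.}
Put $M_j=2^{j^2}$ and $\sigma_j=4^{-j}/M_j$. Let $e_{j,w}$, for $j\ge1$ and $1\le w\le M_j$, be the unit vectors of a second sequence space, and let
\[
\mathcal H=\{0\}\cup\{(u,\sigma_j^3e_{j,w}):j\ge1,\ u\in\mathcal S_j,\ 1\le w\le M_j\}.
\]
The pair $(U,V)$ has independent normal coordinates with unit variance and mean $\eta$. Set $b(0)=0$ and $b(u,\sigma_j^3e_{j,w})=\sigma_jwv_1$. The true values are $\theta_0=0$ and $\eta_0=0$, and we take $\iter0$ to be the projection of $\bar Y$ on $\Theta$. Since $\sigma_jw\le4^{-j}=\|u\|^2$, (\ref{form}) holds. The log-likelihood of $V$ has the integrable envelope $1+\sum_{j,w}\sigma_j^3|V_{j,w}|$.

Let $x=\theta-\bar Y$, with first coordinate $x_1$. For given $\theta$ and $(j,w)$, maximize the average log-likelihood over $u\in\mathcal S_j$ and subtract its value at $\eta=0$. The result is
\[
B_{j,w}(x)=A_j+x_1\sigma_jw-\tfrac12(\sigma_jw)^2+\sigma_j^3\bar V_{j,w}-\tfrac12\sigma_j^6 .
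\]
Ties in $\widehat\eta(\theta)$ are resolved in favor of the lexicographically first $(j,w)$. Let $\Omega_n$ be the event that $\|\bar Y\|\le1/80$ and that $\sigma_j|\bar V_{j,w}|<1/4$ for all $j,w$. By Markov's inequality, the second requirement fails with probability at most $4n^{-1/2}\sum_jM_j\sigma_j$. So $P(\Omega_n)\to1$. On $\Omega_n$, for all $\theta\in\Theta$,
\[
|B_{j,w}(x)-A_j|\le4^{-j}\big(\tfrac1{20}+\tfrac18+\tfrac1{32}\big)\le4^{-j}/4 .
\]
A nuisance value with index $j$ has norm between $2^{-j}$ and $2^{1-j}$. Lemma~\ref{level}, applied to $\max_wB_{j,w}(x)$, thus shows that $n^r\|\widehat\eta(\theta)\|$ and its reciprocal are $O_P(1)$ uniformly in $\theta$. This gives (\ref{rate}) with the exact exponent $r$.

For fixed $\eta$, the likelihood is maximized over $\theta\in\R^d$ at $\bar Y+b(\eta)$. Let $w_j=\arg\max_w\bar V_{j,w}$, and let $\widehat\jmath$ maximize $A_j+\sigma_j^3\bar V_{j,w_j}-\sigma_j^6/2$. Ties here have probability zero. On $\Omega_n$, Lemma~\ref{level} applies to this sequence as well. Fix $L$ from that lemma for the tolerance $\epsilon/2$, and put $\mathcal J_n=\{j:1/L\le\kappa_j\le L\}$. Let $\Omega_n'$ be the intersection of $\Omega_n$ with the event of the lemma. Then $P(\Omega_n')\ge1-\epsilon/2-o(1)$, and for large $n$ we have on $\Omega_n'$
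\begin{equation}\label{needle}
\widehat\jmath\in\mathcal J_n,\qquad\mle=\bar Y+\sigma_{\widehat\jmath}\,w_{\widehat\jmath}\,v_1\in\Theta .
\end{equation}
Since $\epsilon$ is arbitrary, the MLE is consistent and is unique with probability tending to one. The model is therefore $r$-regular.

\medskip
{\it Part (ii): the bound.}
Given $\theta$ and $j$, select the two values of $w$ for which $\sigma_jw$ is closest to $x_1$, resolving ties by a fixed rule. At any other $w$, the quantity $(x_1-\sigma_jw)^2/2$ exceeds its minimum over $w$ by at least $\sigma_j^2/2$. On $\Omega_n$, the terms $\sigma_j^3\bar V_{j,w}$ differ from one another by less than $\sigma_j^2/2$. So $\max_wB_{j,w}(x)$ is attained only at the selected values.

Run the procedure with modified replies, in which the maximization over $\eta$ uses only the two selected values of $w$ for each $j$. A fixed default is returned if this maximum is not attained. Let $\theta_n^\circ$ be the output. On $\Omega_n'$ we have $\theta_n^\circ=\out$.

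Let $N$ be the total budget. Fix $j\in\mathcal J_n$, and condition on all the randomness except the $n$ copies of $(V_{j,w})_{w\le M_j}$. The variables $\bar V_{j,w}$ remain i.i.d.\ and continuous, and the modified run inspects at most $2N$ of them. Afterwards, inspect also those with
\begin{equation}\label{hit}
\|\theta_n^\circ-\bar Y-\sigma_jwv_1\|\le cn^{-2r}.
\end{equation}
There are at most $2cn^{-2r}/\sigma_j+1$ such $w$. I.i.d.\ variables listed in an adaptively chosen order of inspection are again i.i.d. Hence the first $p$ of them include the largest with probability at most $p/M_j$. It follows that $w_j$ satisfies (\ref{hit}) with probability at most
\[
\frac{2N+1}{M_j}+\frac{2cn^{-2r}}{\sigma_jM_j}=\frac{2N+1}{M_j}+2c\kappa_j^{-2}.
\]
The set $\mathcal J_n$ has bounded size. On it $j\ge r\log_2n-\log_2L$, so $M_j$ grows faster than any power of $n$. Also $\sum_{j\in\mathcal J_n}\kappa_j^{-2}\le4L^2/3$. By (\ref{needle}) and a union bound over $\mathcal J_n$,
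\[
P\big(\|\out-\mle\|\le cn^{-2r}\big)\le\epsilon/2+3cL^2+o(1).
\]
The choice $c=\epsilon/(6L^2)$ proves (ii). \qed

\subsection{Proof of Theorem~\ref{smooth}}

Let $\theta=\iter{k-1}$ and $e=\|\theta-\mle\|=o_P(1)$. The $j$-th column in (\ref{semi}) is an average of $-\widehat S_n^{(2)}v_j/n$ over a segment within $O(n^{-1/2})$ of $\theta$. The bound on the third derivative gives
\[
\widehat I_n(\theta)=-\widehat S_n^{(2)}(\theta)/n+O_P(n^{-1/2}),\qquad\|\widehat I_n(\theta)^{-1}\|=O_P(1).
\]
With probability tending to one $\widehat S_n^{(1)}(\mle)=0$, so
\[
\widehat S_n^{(1)}(\theta)/n=\widehat S_n^{(2)}(\theta)(\theta-\mle)/n+O_P(e^2).
\]
Therefore $\|\iter k-\mle\|=O_P(e^2+n^{-1/2}e)$, which gives the recursion for $r_k$.

For sharpness, take Poisson observations with mean $\exp(\theta)$, so that $\widehat S_n(\theta)/n=\theta\bar X-\exp(\theta)$. Let $a_1=0$, $a_2=1$ and $\iter0=\mle+n^{-\psi}$. One step maps the error $x=\theta-\mle$ to
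\[
x(1-1/\xi_n)+\{x-1+\exp(-x)\}/\xi_n,
\]
where $\xi_n=\sqrt n\{\exp(n^{-1/2})-1\}=1+n^{-1/2}/2+O(1/n)$. For small $x>0$ this is positive and has exactly the order $xn^{-1/2}+x^2$. \qed

\subsection{Proof of Theorem~\ref{batch}}

We construct $\iter j$ with $\|\iter j-\lin\|=O_P(\Delta_j\vee n^{-2r})$ by induction. This holds for $j=0$. In round $j$ write $\Delta=\Delta_{j-1}$, which tends to zero. Let $m\ge1$ be the largest integer with $p_d(2m-1)^d\le N_j$, so that $m\asymp N_j^{1/d}$. The candidates are the points
\[
\iter{j-1}+\Delta z,\qquad z\in\Big\{\frac i{m-|i|}:i\in\mathbb Z,\ |i|<m\Big\}^d,\quad\|z\|\le\Delta^{-1/2}.
\]
Evaluate the stencil of every candidate, with $s=1/n$ and $t=(\Delta/m)\vee n^{-1/2}$. Then take one NR step from the candidate with the smallest $\|\widehat\ell_n\|$. All these points are uniformly within $o_P(1)$ of $\theta_0$, so Lemma~\ref{inc} covers them for a suitable $\rho_n\to0$.

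Some candidate is within $O_P(t)$ of $\lin$. If $\Delta\le n^{-2r}$, the candidate with $z=0$ has this property. Otherwise $z^\ast=(\lin-\iter{j-1})/\Delta=O_P(1)$. For each coordinate $l$, round $z_l^\ast/(1+|z_l^\ast|)$ toward zero to a multiple $i/m$ of $1/m$, and put $z_l=i/(m-|i|)$. The mean value theorem gives $|z_l-z_l^\ast|\le(1+|z_l^\ast|)^2/m$. Also $\|z\|\le\|z^\ast\|\le\Delta^{-1/2}$ with probability tending to one. This $z$ gives the required candidate.

By (\ref{grad}), with probability tending to one, every candidate at distance $e$ from $\lin$ satisfies
\[
\lambda e/2-C\Lambda_nn^{-2r}\le\|\widehat\ell_n\|\le Ce+C\Lambda_nn^{-2r}.
\]
So the selected candidate is also within $O_P(t)$ of $\lin$. The right side of (\ref{hess}) is then $o_P(1)$, and (\ref{one}) gives $\|\iter j-\lin\|=O_P(t^2+n^{-2r})=O_P(\Delta_j\vee n^{-2r})$. The theorem follows from (\ref{mleexp}). \qed

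\subsection{Proof of Corollary~\ref{loglog}}

Since $\Theta$ is compact, there are sets $\mathcal D_n\subset\Theta$ of $O(\log\log n)$ points whose covering radius tends to zero. Let $\iter0$ maximize $f_n$ over $\mathcal D_n$, and let $\theta_n\in\mathcal D_n$ be closest to $\theta_0$. By Lemma~\ref{inc},
\[
0\le f_n(\mle)-f_n(\iter0)\le f_n(\mle)-f_n(\theta_n)=o_P(1).
\]
So $\iter0$ is consistent by I1. By (\ref{allk}), $\lceil\log_2\log n\rceil$ steps with rule (\ref{ruleA}) now reach $O_P(n^{-2r})$. Each step costs at most $p_d$ evaluations when $\widehat\ell_n$ is computed before $t_k$ is chosen.

For the converse, a procedure with at most $k$ evaluations is a procedure with budgets $N_1=\dots=N_k=1$. Apply Theorem~\ref{lower}(i) with $\delta_n=1$ and $\epsilon=1/2$, and recall that its models satisfy I1. Here $\Delta_k=1$, and $c^{2^k}\ge n^{-1/2}$ whenever $k\le\log_2\log n-\log_2\{2\log(1/c)\}$. For such $k$ the procedure is not efficient in the model that the theorem provides. \qed

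\end{document}
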